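\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pia}{\underline{\pi}^{\acal}}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\title{Rational $\zz_p$-Equivariant Spectra via Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Barnes's theorem that rational $\zz_p$-spectra are Quillen equivalent to differential graded objects in an explicit abelian category. The only topological calculation is an induction over cells, starting from the non-equivariant rational Hurewicz theorem.
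\end{abstract}

\tableofcontents

\section{Introduction}

Equivariant cohomology theories are represented by $G$-spectra, which are too complicated to classify even when $G$ is trivial. The position is much better for theories with values in rational vector spaces. There one looks for an explicit abelian category, an algebraic model, whose differential graded objects are related to rational $G$-spectra by a series of Quillen equivalences.

For finite groups, Greenlees and May described the homotopy category in \cite[Appendix A]{GM} and Schwede and Shipley supplied the Quillen equivalences in \cite[Example 5.1.2]{SS}. Barnes treated the $p$-adic integers in \cite{Barnes}. He calculates maps between orbits using tom Dieck splitting and the Burnside ring, decomposes rational Mackey functors by idempotents, and builds an Adams short exact sequence, which is then fed into Morita theory. Barnes and Sugrue extended the result to all profinite groups in \cite{BS}. They use tom Dieck splitting and the tilting theorem of \cite{SS}, identify the stable orbit category with a category of spans, and then apply the equivalence between Mackey functors and equivariant sheaves proved in \cite{BSmackey}. Balchin, Barnes and Barthel \cite{BBB} obtain a symmetric monoidal equivalence of $\infty$-categories by writing both sides as colimits over the finite quotients of the group and extending the classification for finite groups.

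In this paper we give a shorter proof of Barnes's classification, theorem \ref{thm:main}. We keep the tilting theorem, but we compare the orbits directly with objects of the algebraic model. We need no transfers, tom Dieck splitting, Burnside ring idempotents or structure theory of Mackey functors, and we do not assume the result for finite groups. As in \cite{Barnes}, the Quillen equivalences are not claimed to be monoidal.

The argument runs as follows. An object of the model $\acal$ has a term for each closed subgroup $K$ of $\zz_p$. A finite $\zz_p$-set $X$ gives an object $A(X)$ whose term at $K$ is $\qq[X^K]$, and one short exact sequence shows that these objects are small projective generators. A stable map from $X_+$ to $Y_+$ is represented by a map of spaces $S^V \wedge X_+ \to S^V \wedge Y_+$, whose degrees on fixed points form a map $A(X) \to A(Y)$. We may take $V$ to be a multiple of the regular representation of a finite quotient. Passing to a proper subgroup of that quotient then at least doubles the dimension of the fixed subspace. So each cell of the source sees the homology of only one fixed set of the target, and sees it in the range where rational homotopy and homology agree. It follows that rational stable maps are classified by their degrees, which is what the tilting theorem needs.

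The individual ideas are classical. Induction over cells, under conditions on the dimensions of fixed sets, is the method of the equivariant Hopf and suspension theorems, see \cite[Section 8.4]{tomDieck} and \cite{Adams}. For finite groups, the description of rational stable maps by fixed points is in \cite[Appendix A]{GM}, and L\"uck \cite[Theorem 6.21]{Lueck} calculates rational equivariant cohomotopy by fixed points and the Hurewicz map. The model and its generators are due to Barnes. Our contribution is the observation that an unstable, rational Hopf theorem lands directly in $\acal$, so that the intermediate categories can be left out.

\subsection*{Organisation}

Section \ref{sec:spectra} recalls rational $\zz_p$-spectra and states the two theorems that we quote. We find generators for the algebraic model in section \ref{sec:model}, calculate maps between orbits in section \ref{sec:orbits} and deduce the classification in section \ref{sec:proof}. The last two sections are not needed for the proof. Section \ref{sec:adams} recovers the Adams short exact sequence and section \ref{sec:profinite} shows that the same argument gives the theorem of Barnes and Sugrue.

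\section{The model category of rational \texorpdfstring{$\zz_p$}{Zp}-spectra}\label{sec:spectra}

Until section \ref{sec:profinite} we let $G=\zz_p$. Its closed subgroups are the open subgroups $G_k=p^k\zz_p$ for $k \geqslant 0$ and the trivial group $G_\infty$. Actions on finite sets are continuous, and an \textbf{orbit} is a $G$-set $G/H$ with $H$ open. We write $H_*$ for reduced rational homology and $[-,-]^G$ for based $G$-homotopy classes of maps of spaces.

Let $G\Sp_\qq$ be the category of orthogonal $G$-spectra on a complete universe, with the rational model structure. Its weak equivalences are the maps inducing isomorphisms on $\pi_*^H \otimes \qq$ for all open $H$. We write $\{-,-\}_*$ for graded maps in its homotopy category and omit $\Sigma^\infty$. We use only the facts that come with its construction, which hold for any profinite group; see \cite[Theorem 4.4 and Lemma 4.6]{Fausk} and, for the rationalisation, \cite[Section 2.3]{BS}. Namely, $G\Sp_\qq$ is cofibrantly generated, proper, stable and topological (hence simplicial), the spectra $G/H_+$ for open $H$ are compact generators, and $\{G/H_+,E\}_*=\pi_*^H(E)\otimes \qq$.

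By the definition of the homotopy groups, for orbits $X$ and $Y$ and $i \in \zz$ we therefore have
\begin{equation}\label{eq:stable}
\{X_+,Y_+\}_i=\colim_V \, [S^{V+i}\wedge X_+,\, S^V\wedge Y_+]^G\otimes\qq .
\end{equation}
Here $V$ runs over the finite dimensional subrepresentations of the universe that contain $\rr^{|i|+3}$, and $V+i$ means $V$ with trivial summands added or removed. When $i=0$, a map of spaces $f$ represents $\lambda \circ \Sigma^\infty_V f \circ \lambda^{-1}$, where $\Sigma^\infty_V$ is left adjoint to evaluation at $V$ and $\lambda \colon \Sigma^\infty_V(S^V\wedge -) \to \Sigma^\infty$ is the canonical stable equivalence. Hence stable maps are composed by composing representatives with the same $V$.

A \textbf{module} over a small category $\ocal$ enriched in abelian groups is a contravariant additive functor from $\ocal$ to abelian groups. Unbounded chain complexes of $\ocal$-modules form a model category in which the weak equivalences are the homology isomorphisms and the fibrations are the epimorphisms. The following is the tilting theorem \cite[Theorem 5.1.1]{SS}.

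\begin{theorem}\label{thm:tilting}
Suppose that a simplicial, cofibrantly generated, proper, stable model category has a set of compact generators, and that the graded maps between them are concentrated in degree zero. Let $\ocal$ be the full subcategory of the homotopy category on these generators. Then there is a series of Quillen equivalences between the model category and chain complexes of $\ocal$-modules.
\end{theorem}

We also need the rational Hurewicz theorem, see for example \cite{KK}.

\begin{theorem}\label{thm:hurewicz}
If $Z$ is a $(d-1)$-connected space and $d \geqslant 2$, then the Hurewicz map $\pi_q(Z)\otimes\qq \to H_q(Z)$ is an isomorphism for $2 \leqslant q\leqslant 2d-2$.
\end{theorem}

\section{The Algebraic Model}\label{sec:model}

We recall the category of \cite[Section 4]{Barnes}. All $G$-modules are rational, and a module is \textbf{discrete} if each element is fixed by an open subgroup.

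\begin{definition}
An object $M$ of $\acal$ has as its \textbf{terms} a $\qq[G/G_k]$-module $M_k$ for each finite $k \geqslant 0$ and a discrete $G$-module $M_\infty$. It comes with an equivariant \textbf{structure map}
\[
\sigma \colon M_\infty \longrightarrow \tails(M)=\colim_n \prod_{n \leqslant k<\infty} M_k .
\]
Morphisms are termwise equivariant linear maps that commute with $\sigma$.
\end{definition}

Since $\tails$ is an exact functor of the sequence $(M_k)$, kernels and cokernels are formed termwise and $\acal$ is abelian. Direct sums are also formed termwise, using the natural map $\bigoplus_j \tails(M^j) \to \tails(\bigoplus_j M^j)$. We write $dg\acal$ for the category of unbounded chain complexes in $\acal$.

\begin{definition}
For an orbit $X$, let $A(X)$ be the object with terms $A(X)_k=\qq[X^{G_k}]$ for $0\leqslant k\leqslant\infty$. These equal $\qq[X]$ for large $k$, and the structure map is the diagonal. Let $A(n)=A(G/G_n)$ and let $\ecal$ be the full subcategory of $\acal$ on these objects.
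\end{definition}

As $X$ is finite, a map $A(X)\to A(Y)$ is the same thing as an \emph{eventually constant} sequence of $G$-maps $\qq[X^{G_k}]\to\qq[Y^{G_k}]$. The eventual value is the term at infinity.

\begin{lemma}\label{lem:generators}
The functors $\hom_\acal(A(n),-)$ are exact and preserve direct sums. Every object of $\acal$ is a quotient of a direct sum of objects $A(n)$.
\end{lemma}
\begin{proof}
The term $A(n)_k$ is $\qq[G/G_n]$ for $k \geqslant n$ and is zero otherwise. So a map $A(n)\to M$ is a family of elements $m_k\in M_k^{G_n}$, for $n\leqslant k\leqslant\infty$, whose finite terms represent $\sigma(m_\infty)$. We claim that taking $m_\infty$ gives a natural exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\bigoplus_{n\leqslant k<\infty}M_k^{G_n}\longrightarrow\hom_\acal(A(n),M)\longrightarrow M_\infty^{G_n}\longrightarrow 0 .
\end{equation}
Only surjectivity needs proof. Take $m_\infty\in M_\infty^{G_n}$ and a sequence $(m_k)_{k \geqslant n}$ representing $\sigma(m_\infty)$. The element $p^n \in G_n$ fixes $\sigma(m_\infty)$, so it fixes all but finitely many $m_k$. Replace the exceptions by zero. As $p^n$ generates $G_n/G_k$, we now have $m_k\in M_k^{G_n}$ for all $k$.

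On discrete modules the functor $(-)^{G_n}$ preserves sums, and it is exact because we can average over a finite quotient. So the outer terms of (\ref{eq:ses}) are exact in $M$ and preserve sums, and hence so does the middle term. The sequence also shows that every element of $M_n$ or of $M_\infty^{G_n}$ is in the image of a map from $A(n)$. Since $M_\infty$ is discrete, this gives the last statement.
\end{proof}

The equivalence below is now an instance of a standard theorem of Freyd, see \cite[Section 3]{Mitchell}. We include the argument.

\begin{corollary}\label{cor:modules}
The functor $R \colon M\mapsto\hom_\acal(-,M)$ is an equivalence from $\acal$ to $\ecal$-modules. It identifies the model structure on chain complexes of $\ecal$-modules with a model structure on $dg\acal$, whose weak equivalences are the termwise homology isomorphisms and whose fibrations are the termwise surjections.
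\end{corollary}
\begin{proof}
The functor $R$ is exact, preserves sums and takes the $A(n)$ to the representable modules. By the Yoneda lemma it is bijective on maps out of any sum of objects $A(n)$. Every object of $\acal$ is the cokernel of a map between such sums, so $R$ is full and faithful. Every module is the cokernel of a map between sums of representables, and this map comes from $\acal$, so $R$ is essentially surjective. An equivalence of abelian categories preserves homology and epimorphisms, and in $\acal$ these are termwise.
\end{proof}

A model structure is determined by its weak equivalences and fibrations, so this is the model structure of \cite[Section 4]{Barnes}.

\section{Maps Between Orbits}\label{sec:orbits}

We begin with a statement about spaces. It will be applied to the groups $\Gamma=G/G_N$, but the proof is the same for any finite group $\Gamma$. For based $\Gamma$-spaces $C$ and $B$, let
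\[
T(C,B)=\prod_{(K)}\hom_{N_\Gamma (K)}\big(H_*(C^K),H_*(B^K)\big).
\]
The product is over conjugacy classes of subgroups of $\Gamma$, and the homomorphisms preserve degree and commute with the normaliser $N_\Gamma(K)$. Taking homology of fixed points gives a natural map $h\colon[C,B]^\Gamma\to T(C,B)$, which is additive when $C$ is a suspension.

\begin{lemma}\label{lem:hopf}
Let $t\geqslant 2$ and $s \geqslant 3$ be integers and put $d_K=t\,[\Gamma:K]$. Let $B$ be a based $\Gamma$-space such that each $B^K$ is $(d_K-1)$-connected, and let $C$ be a finite based $\Gamma$-CW complex. Then
\[
h\colon[\Sigma^sC,B]^\Gamma\otimes\qq\longrightarrow T(\Sigma^sC,B)
\]
is surjective if $s+\dim C^K\leqslant 2d_K-2$ for all $K$, and bijective if $s+\dim C^K\leqslant 2d_K-3$ for all $K$.
\end{lemma}
\begin{proof}
Write $\Pi_s(C)$ and $T_s(C)$ for the source and target, which make sense for all $s\geqslant 2$.

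First consider a single cell $Q=\Gamma/H_+\wedge S^r$. Let $u\geqslant 2$ and suppose that $q=u+r\leqslant 2d_H-2$. Then
\[
\Pi_u(Q)=\pi_q(B^H)\otimes\qq,\qquad
T_u(Q)=\prod_{(K)}\hom_{N_\Gamma (K)}\big(\qq[(\Gamma/H)^K],H_q(B^K)\big).
\]
The factor at $K$ is zero unless $K$ is conjugate to a subgroup of $H$. If that subgroup is proper then $d_K\geqslant 2d_H>q$, so $H_q(B^K)=0$. Only the factor at $H$ remains. It is $H_q(B^H)$, because $(\Gamma/H)^H=N_\Gamma(H)/H$. Thus $h\colon \Pi_u(Q)\to T_u(Q)$ is the Hurewicz map of $B^H$, which is bijective by theorem \ref{thm:hurewicz}.

Now we use induction on the number of cells of $C$, the case of a point being trivial. Remove a cell of top dimension to obtain $C'$, with $C/C'=Q=\Gamma/H_+\wedge S^r$. Note that $r\leqslant\dim C^H$. The Puppe sequence gives an exact sequence
\[
\Pi_{s+1}(C')\to\Pi_s(Q)\to\Pi_s(C)\to\Pi_s(C')\to\Pi_{s-1}(Q),
\]
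which $h$ maps to the corresponding sequence for $T$. That sequence is also exact, since fixed points preserve cofibre sequences of $\Gamma$-CW complexes and $\qq[N_\Gamma(K)]$ is semisimple.

Under the first hypothesis, $h$ is bijective on $\Pi_s(Q)$ and $\Pi_{s-1}(Q)$, and surjective on $\Pi_s(C')$ by induction. By the four lemma it is surjective on $\Pi_s(C)$. This proves the first claim for all $s \geqslant 3$. Under the second hypothesis, $h$ is surjective on $\Pi_{s+1}(C')$ by the first claim, bijective on $\Pi_s(Q)$, and injective on $\Pi_s(C')$ by induction. By the four lemma it is injective on $\Pi_s(C)$.
\end{proof}

Let $\ocal$ be the full subcategory of the homotopy category of $G\Sp_\qq$ on the spectra $(G/G_n)_+$.

\begin{theorem}\label{thm:degree}
For orbits $X$ and $Y$, the group $\{X_+,Y_+\}_i$ is zero when $i\neq0$. Taking degrees on fixed points gives an additive isomorphism of categories $\deg\colon\ocal\to\ecal$, which sends $X_+$ to $A(X)$.
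\end{theorem}
\begin{proof}
Let $f\colon S^V\wedge X_+\to S^V\wedge Y_+$ be a $G$-map and $K$ a closed subgroup. We have
\[
H_*\big((S^V\wedge X_+)^K\big)=H_*(S^{V^K})\otimes\qq[X^K],
\]
and the first factor is one-dimensional. So $f^K$ induces $1\otimes\deg_Kf$ for a unique $G$-map $\deg_Kf\colon\qq[X^K]\to\qq[Y^K]$. This construction is additive, respects composites and identities, and is unchanged when $f$ is suspended by a representation. Some $G_N$ acts trivially on $V$, $X$ and $Y$, and then $\deg_{G_k}f$ is independent of $k$ for $N\leqslant k\leqslant\infty$. Hence these maps form a morphism $A(X)\to A(Y)$, and by (\ref{eq:stable}) we have an additive functor $\deg$.

Fix $i \in \zz$. Take $N$ such that $G_N$ acts trivially on $X$ and $Y$, and take $t\geqslant|i|+3$. Let $V$ be isomorphic to $t$ copies of the regular representation of $\Gamma=G/G_N$, so that $\dim V^K=d_K$ for $K \leqslant \Gamma$. As $N$ and $t$ vary these $V$ are cofinal in (\ref{eq:stable}), because the universe is complete and every finite dimensional representation of $G$ factors through a finite quotient. Put
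\[
B=S^V\wedge Y_+,\qquad C=S^{V+i-3}\wedge X_+,\qquad s=3 .
\]
Then $B^K$ is a wedge of $d_K$-spheres, $C$ is a finite $\Gamma$-CW complex by \cite{Illman}, and $3+\dim C^K\leqslant d_K+i\leqslant 2d_K-3$. By lemma \ref{lem:hopf}, the term of (\ref{eq:stable}) at $V$ is isomorphic to $T(\Sigma^3C,B)$.

The homology of $(\Sigma^3C)^K$ lies in degree $d_K+i$ and that of $B^K$ lies in degree $d_K$. So if $i\neq0$ the term at $V$ is zero, and hence so is the colimit. If $i=0$, the term at $V$ is mapped isomorphically by $\deg$ onto
\[
\prod_{k=0}^N\hom_G\big(\qq[X^{G_k}],\qq[Y^{G_k}]\big),
\]
that is, onto the sequences which are constant from $N$ onwards. The union of these over all $N$ is $\hom_\acal(A(X),A(Y))$, so $\deg$ is bijective on the colimit.
\end{proof}

\section{The proof}\label{sec:proof}

We can now prove \cite[Theorem 7.1]{Barnes}.

\begin{theorem}\label{thm:main}
There is a series of Quillen equivalences between $\zz_p\Sp_\qq$ and $dg\acal$.
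\end{theorem}
\begin{proof}
The orbits are compact generators of $\zz_p\Sp_\qq$ and by theorem \ref{thm:degree} the maps between them lie in degree zero. Theorem \ref{thm:tilting} gives a series of Quillen equivalences between $\zz_p\Sp_\qq$ and chain complexes of $\ocal$-modules. We have $\ocal\cong\ecal$ by theorem \ref{thm:degree}, and the model category of chain complexes of $\ecal$-modules is equivalent to $dg\acal$ by corollary \ref{cor:modules}.
\end{proof}

\section{The Adams Short Exact Sequence}\label{sec:adams}

The Adams short exact sequence of \cite[Section 6]{Barnes} was not needed above, but it follows by the usual argument. For a spectrum $E$, the functor $\{-,E\}_*$ is a graded module over $\ocal\cong\ecal$. Let $\pia_*(E)$ be the corresponding graded object of $\acal$, so that
\[
\hom_\acal(A(n),\pia_*(E))=\pi_*^{G_n}(E)\otimes\qq .
\]
The functor $\pia_*$ takes triangles to long exact sequences, preserves sums and detects isomorphisms.

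To see that this is Barnes's functor, describe maps $A(n) \to M$ as families $(m_k)$, as in lemma \ref{lem:generators}. The projection $A(n+1)\to A(n)$ acts by forgetting $m_n$. The idempotent $e_n$ of $A(n)$, which is the identity at $n$ and zero elsewhere, picks out $m_n$. So $\pia_*(E)$ has terms $e_n(\pi_*^{G_n}(E)\otimes\qq)$ at $n$ and $\colim_n\pi_*^{G_n}(E)\otimes\qq$ at infinity, and its structure map is given by restriction followed by these idempotents.

\begin{lemma}\label{lem:resolution}
Each $M\in\acal$ has a resolution $0\to P_1\to P_0\to M\to0$ by direct sums of objects $A(n)$.
\end{lemma}
\begin{proof}
Discrete rational $G$-modules are semisimple. Hence an object that vanishes at infinity is a retract of a sum of objects $e_nA(n)$, and so is projective. Similarly, an object concentrated at infinity is a retract of a sum of objects $L(n)$, where $L(n)$ is $\qq[G/G_n]$ at infinity and zero elsewhere. The kernel of the surjection $A(n)\to L(n)$ vanishes at infinity, so $L(n)$ has projective dimension at most one. Any $M$ has a subobject that vanishes at infinity with quotient concentrated at infinity, so $M$ also has projective dimension at most one.

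Choose a surjection $P_0\to M$ from a sum of objects $A(n)$. Its kernel $P_1$ is projective, hence a summand of another such sum $P$. Adding $\bigoplus_{\mathbb{N}}P$ to both $P_1$ and $P_0$ gives the resolution, since $P_1\oplus\bigoplus_{\mathbb{N}}P\cong\bigoplus_{\mathbb{N}}P$.
\end{proof}

\begin{theorem}
For rational $\zz_p$-spectra $E$ and $F$ there is an exact sequence of graded groups
\[
0\to\ext^1_\acal(\pia_*(\Sigma E),\pia_*(F))\to\{E,F\}_*\to\hom_\acal(\pia_*(E),\pia_*(F))\to0 .
\]
\end{theorem}
\begin{proof}
If $W$ is a wedge of shifts of orbits, then $\pia_*(W)$ is the corresponding sum of shifts of the $A(n)$, by theorem \ref{thm:degree}. Moreover $\{W,F\}_*=\hom_\acal(\pia_*(W),\pia_*(F))$ for every $F$. Resolve $\pia_*(E)$ in each degree using lemma \ref{lem:resolution}. We can realise this resolution by maps $W_1\to W_0\to E$ with zero composite, where $W_0$ and $W_1$ are such wedges. The cofibre of $W_1\to W_0$ then maps to $E$ by a $\pia_*$-isomorphism, so we have a triangle $W_1\to W_0\to E$. Applying $\{-,F\}_*$ gives the result.
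\end{proof}

\section{Relation to other profinite groups}\label{sec:profinite}

Now let $G$ be any profinite group. Its closed subgroups form a profinite space $\scal G=\lim_U\scal(G/U)$, where $U$ runs over the open normal subgroups, and $G$ acts on it by conjugation. Following \cite{BSmackey}, a \textbf{Weyl-$G$-sheaf} is a sheaf $M$ of $\qq$-modules on $\scal G$, with a compatible continuous linear $G$-action on its \'etale space, such that each $K$ acts trivially on the stalk $M_K$. These form an abelian category in which kernels, cokernels and sums are formed stalkwise. The next result is the classification of \cite{BS}.

\begin{theorem}
There is a series of Quillen equivalences between $G\Sp_\qq$ and chain complexes of Weyl-$G$-sheaves, where the weak equivalences are the homology isomorphisms and the fibrations are the epimorphisms.
\end{theorem}
\begin{proof}
For an orbit $X$, let $A(X)$ be the subsheaf of the constant sheaf $\qq[X]$ with stalk $\qq[X^K]$ at $K$. It is locally constant, as $X^K=X^{KU}$ when $U$ acts trivially on $X$. We need the analogues of lemma \ref{lem:generators} and theorem \ref{thm:degree}. Corollary \ref{cor:modules} and theorem \ref{thm:main} then follow as before.

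For $H$ open, $\scal H$ is a compact open subset of $\scal G$. The sheaf $A(G/H)$ is the sum of the translates, indexed by $G/H$, of the constant sheaf $\qq$ on $\scal H$ extended by zero. So $\hom(A(G/H),M)=M(\scal H)^H$, which is the functor used in \cite{BSmackey}. The $H$-module $M(\scal H)$ is discrete: for a section $z$, the pairs $(g,K)$ with $(gz)(K)=z(K)$ form an open neighbourhood of the compact set $\{1\}\times\scal H$ in $H \times \scal H$. Taking sections over a profinite space is exact and preserves sums, so the same is true of $\hom(A(G/H),-)$.

Next take $m\in M_K$. Extend it to a section over a compact open neighbourhood of $K$, and then by zero to a global section. This is fixed by some open normal subgroup $U$. Put $H=KU$, restrict the section to $\scal H$ and average it over $H/U$. Each coset has a representative in $K$, which acts trivially on $M_K$, so the average still has germ $m$ at $K$. Hence the $A(G/H)$ generate.

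Finally, a map $A(X)\to A(Y)$ is a $G$-equivariant, locally constant family of linear maps $\qq[X^K]\to\qq[Y^K]$. By compactness the map at $K$ depends only on $KU$, for some open normal $U$ acting trivially on $X$ and $Y$. For fixed $U$ and $\Gamma=G/U$, these families form the group $\prod_{(K)}\hom_{N_\Gamma(K)}(\qq[X^K],\qq[Y^K])$, the product being over conjugacy classes of subgroups of $\Gamma$. As lemma \ref{lem:hopf} holds for every finite group, the proof of theorem \ref{thm:degree} applies with $U$ in place of $G_N$.
\end{proof}

\begin{thebibliography}{BBB24}

\bibitem[Ada84]{Adams}
J.~F. Adams.
Prerequisites (on equivariant stable homotopy) for Carlsson's lecture.
In \emph{Algebraic topology, Aarhus 1982}, Lecture Notes in Math. 1051, pages 483--532. Springer, 1984.

\bibitem[BBB24]{BBB}
S.~Balchin, D.~Barnes and T.~Barthel.
Profinite equivariant spectra and their tensor-triangular geometry.
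arXiv:2401.01878, 2024.

\bibitem[Bar10]{Barnes}
D.~Barnes.
Rational $\zz_p$-equivariant spectra.
arXiv:1011.5785, version of November 2010.

\bibitem[BS20]{BSmackey}
D.~Barnes and D.~Sugrue.
The equivalence between rational $G$-sheaves and rational $G$-Mackey functors for profinite $G$.
arXiv:2002.11745, 2020.

\bibitem[BS24]{BS}
D.~Barnes and D.~Sugrue.
Classifying rational $G$-spectra for profinite $G$.
\emph{Algebr. Geom. Topol.}, 24(7):3801--3825, 2024.

\bibitem[Fau08]{Fausk}
H.~Fausk.
Equivariant homotopy theory for pro-spectra.
\emph{Geom. Topol.}, 12:103--176, 2008.

\bibitem[GM95]{GM}
J.~P.~C. Greenlees and J.~P. May.
Generalized Tate cohomology.
\emph{Mem. Amer. Math. Soc.}, 113(543), 1995.

\bibitem[Ill78]{Illman}
S.~Illman.
Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group.
\emph{Math. Ann.}, 233:199--220, 1978.

\bibitem[KK04]{KK}
S.~Klaus and M.~Kreck.
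A quick proof of the rational Hurewicz theorem and a computation of the rational homotopy groups of spheres.
\emph{Math. Proc. Cambridge Philos. Soc.}, 136:617--623, 2004.

\bibitem[L\"uc05]{Lueck}
W.~L\"uck.
The Burnside ring and equivariant stable cohomotopy for infinite groups.
arXiv:math/0504051, 2005.

\bibitem[Mit72]{Mitchell}
B.~Mitchell.
Rings with several objects.
\emph{Advances in Math.}, 8:1--161, 1972.

\bibitem[SS03]{SS}
S.~Schwede and B.~Shipley.
Stable model categories are categories of modules.
\emph{Topology}, 42:103--153, 2003.

\bibitem[tD79]{tomDieck}
T.~tom Dieck.
\emph{Transformation groups and representation theory}.
Lecture Notes in Math. 766. Springer, 1979.

\end{thebibliography}

\end{document}
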